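\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Mandel's uniqueness criteria]{A short proof of
Mandel's uniqueness criteria for semilinear elliptic systems on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Mandel's two criteria for the equality $u=v$ of
positive radial decaying solutions of
\[
  -\Delta u=f(|x|,u,v),\qquad -\Delta v=f(|x|,v,u)\qquad\text{in }\R^n.
\]
In the first criterion the equality follows from a single monotone function,
without decay estimates, information on the zeros of $u-v$, or uniqueness for
initial value problems. The second criterion reduces to two sign checks. The
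application to nonlinear Schr\"odinger systems is obtained without moving
planes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Man} Mandel extended results of Wei and Yao \cite{WY} on cubic
Schr\"odinger systems to the radial problem
\begin{equation}\label{sys}
\begin{gathered}
  -\Delta u=f(r,u,v),\qquad -\Delta v=f(r,v,u)\qquad\text{in }\R_{>0},\\
  u'(0)=v'(0)=0,\qquad u(r),v(r)\to0\quad(r\to\infty),
\end{gathered}
\end{equation}
where $\Delta u=r^{1-n}(r^{n-1}u')'$. He found two sets of conditions on $f$
which force every positive solution
$u,v\in C^1(\R_{\geq0})\cap C^2(\R_{>0})$ to have equal components, so that
uniqueness becomes a question about one equation. The purpose of this note is
to prove both criteria more simply. All references to \cite{Man} are to the
arXiv version.

\medskip

The first criterion involves the following hypotheses.
\begin{itemize}
\item[$(A1)$] $f\in C(\R_{\geq0}^3)$ is locally Lipschitz in $\R_{>0}^3$, and
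$|f(r,z_1,z_2)|\leq C(z_1+z_2+z_1^p+z_2^p)$ with constants $C>0$, $p>1$.
\item[$(A2)$] For some $m,R,\eps>0$, all $r>R$ and all distinct
$z_1,z_2\in(0,\eps)$,
\[
  \frac{f(r,z_1,z_2)-f(r,z_2,z_1)}{z_1-z_2}\leq-m,\qquad
  \frac{f(r,z_1,z_2)+f(r,z_2,z_1)}{z_1+z_2}\leq-m.
\]
\item[$(A3)$] $z_2f(r,z_1,z_2)<z_1f(r,z_2,z_1)$ whenever $r>0$ and
$z_1>z_2>0$.
\end{itemize}

\begin{thm}[Mandel]\label{thm1}
Under $(A1),(A2),(A3)$ every positive solution of \eqref{sys} satisfies $u=v$
and $u(r)+|u'(r)|\leq c\,e^{-\sqrt m\,r}$ on $\R_{>0}$ for some $c>0$.
\end{thm}

The second criterion treats the reverse inequality.
\begin{itemize}
\item[$(A3')$] $z_2f(r,z_1,z_2)>z_1f(r,z_2,z_1)$ whenever $r>0$ and
$z_1>z_2>0$.
\item[$(A4)$] On $\R_{>0}^3$ one has $f(r,z_1,z_2)=g(r,z_1)+h(r,z_1,z_2)z_2$.
Here $h$ is continuous, positive and symmetric in $z_1,z_2$, while
$g(r,z)=f(r,z,0)$ is in $C^1(\R_{>0}^2)$ and satisfies $rg_r+(2n-2)g\leq0$.
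\end{itemize}

\begin{thm}[Mandel]\label{thm2}
Under $(A1),(A2),(A3'),(A4)$ the conclusions of Theorem~\ref{thm1} hold for
every positive solution of \eqref{sys} with $u',v'\leq0$.
\end{thm}

\begin{rem}\label{remA4}
The identity $g(r,z)=f(r,z,0)$ is not written into $(A4)$ in \cite{Man}, but
it is used in the proof there. It holds automatically whenever the primitive
$\int_0^zg(r,t)\,dt$, on which that proof is based, exists. Without it
Theorem~\ref{thm2} would be false. Both facts are verified in the Appendix.
\end{rem}

The main application concerns the nonlinearity
\begin{equation}\label{nls}
  f(r,z_1,z_2)=-z_1+z_1^{2q-1}+bz_1^{q-1}z_2^q,
  \qquad b>0,\quad q>1,\quad (n-2)q<n.
\end{equation}
For such $q$ the equation $-\Delta u_0+u_0=u_0^{2q-1}$ in $\R^n$ has exactly
one positive radial solution $u_0$ tending to zero at infinity. This is
elementary for $n=1$; for $n\geq2$ see \cite{BLP} (existence) and \cite{Kwo}
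(uniqueness). It is the only result from the literature that we use, and it
enters only the following corollary.

\begin{cor}[Mandel]\label{cor}
Let $f$ be given by \eqref{nls} and suppose that
\begin{itemize}
\item[(i)] $q<2$, $b\geq q-1$, or $q=2$, $b>1$; or that
\item[(ii)] $n=1$ and either $q=2$, $b<1$, or $q>2$, $b\leq q-1$.
\end{itemize}
Then $(1+b)^{-\frac1{2q-2}}(u_0,u_0)$ is the only positive solution of
\eqref{sys}.
\end{cor}

\begin{rem}\label{remdim}
Mandel asked whether $n=1$ is needed in (ii). For $q=2$ it is not, by a recent
theorem of Chen, Liu, Wei and Yang \cite{CLWY}. In the Appendix we adapt their
method and remove the restriction for all exponents in \eqref{nls}. Nothing
else in this note depends on that extension.
\end{rem}

We end the introduction by comparing the proofs with those of \cite{Man},
which are the only ones we know in this generality. For Theorem~\ref{thm1}
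Mandel shows that $u-v$ is eventually monotone and that $u,v,u',v'$ decay
exponentially. He then produces a zero of $u-v$ from an integral identity for
the Wronskian, passes to the last zero, shows by the Picard--Lindel\"of theorem
that it is simple, and integrates once more. Our proof of $u=v$ needs none of
these steps. It applies Picone's identity \cite{Pic} to $u-v$ and $u+v$, a pair
whose quotient is bounded from the outset. The identity is a classical tool:
compare the uniqueness proof of Brezis and Oswald \cite{BO} and the Liouville
theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. The decay estimate
follows afterwards from a standard barrier.

For Theorem~\ref{thm2} the gain is more modest, since we keep the Wronskian and
the energy difference of \cite{Man}, which build on \cite{WY}. We determine the
sign of the Wronskian first. This makes the separate existence proof for a
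zero of $u-v$, the two further intermediate points and all improper integrals
unnecessary. Finally, Mandel derives Corollary~\ref{cor}(ii) from a
monotonicity theorem proved by moving planes. We use instead a short
one-dimensional version of the argument in \cite{CLWY}. Proportionality of the
components for related one-dimensional systems was proved earlier, with moving
planes, in \cite{ELS}.

\section{Proof of Theorem \ref{thm1}}

Put $w=u-v$ and $s=u+v$. We enlarge $R$ so that $u,v<\eps$ on $(R,\infty)$.
Then $(A2)$, and the continuity of $f$ at points where $u=v$, give
\begin{equation}\label{tail}
  \Delta s\geq ms\qquad\text{on }(R,\infty).
\end{equation}

\emph{Equality of the components.} The function
$\Phi=r^{n-1}\big(ww'-\frac{w^2}{s}s'\big)$ vanishes at $0$. Since
$s\Delta w-w\Delta s=2(v\Delta u-u\Delta v)$, its derivative is
\[
  \Phi'=r^{n-1}\Big[\Big(w'-\frac ws\,s'\Big)^2
        +\frac{2w}{s}\big(uf(r,v,u)-vf(r,u,v)\big)\Big].
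\]
By $(A3)$ the second term is positive wherever $w\neq0$. So if $w\not\equiv0$,
then $\Phi\geq\eta$ for some $\eta>0$ and all large $r$. By \eqref{tail} the
function $r^{n-1}s'$ increases on $[R,\infty)$, hence is at least $-K$ there
for some $K>0$. As $w^2/s\leq s\to0$, we find for large $r$
\[
  r^{n-1}ww'=\Phi+\frac{w^2}{s}\,r^{n-1}s'\geq\eta-Ks>0.
\]
Thus $w^2$ is eventually strictly increasing, which is impossible because
$w\to0$. Hence $u=v$.

\medskip

\emph{Decay.} Using only $(A1)$ and \eqref{tail} we show that
\begin{equation}\label{decay}
  u+v+|u'|+|v'|\leq c\,e^{-\sqrt m\,r}\qquad\text{on }\R_{>0}.
\end{equation}
Choose $c_0>0$ such that $z=s-c_0e^{-\sqrt m\,r}\leq0$ on $[0,R]$. On
$(R,\infty)$ we have $\Delta z\geq mz$, so $z$ has no positive maximum. Since
$z\to0$, it follows that $s\leq c_0e^{-\sqrt m\,r}$ everywhere. Next,
$|\Delta u|\leq C_1s$ by $(A1)$ and the boundedness of $s$. For $r\geq1$ pick
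$\xi\in(r-1,r)$ with $u'(\xi)=u(r)-u(r-1)$. Then
\[
  |u'(r)|=r^{1-n}\Big|\xi^{n-1}u'(\xi)+\int_\xi^rt^{n-1}\Delta u\,dt\Big|
  \leq(1+C_1)\max_{[r-1,r]}s.
\]
The same holds for $v'$, and $u',v'$ are bounded on $[0,1]$. This proves
\eqref{decay}. \qed

\begin{rem}
Besides $(A3)$, the proof of $u=v$ used only $\Delta s\geq0$ near infinity.
If $(A3)$ also holds at $r=0$, even radial symmetry can be dropped. Let
$u,v\in C^2(\R^n)$ be a positive solution tending to zero, with
$\Delta s\geq0$ outside a closed ball $B$. If $u>v$ somewhere, enlarge $B$ so
that $\tau=\max_B u/v>1$. Then $z=u-\tau v$ attains a nonnegative global
maximum, which is zero if it is attained in $B$. At a maximum point $u>v$, so
\[
  0\geq s\Delta z-z\Delta s=(1+\tau)(v\Delta u-u\Delta v)>0,
\]
which is absurd. Thus $u\leq v$, and $u=v$ by symmetry. For a maximum principle
approach to $u=v$ in Dirichlet problems see \cite{CYK}.
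\end{rem}

\section{Proof of Theorem \ref{thm2}}

The estimate \eqref{decay} is still valid, so we only have to exclude
$w\not\equiv0$. By $(A2)$ we have $w\Delta w\geq mw^2$ on $(R,\infty)$, so $w$
has neither a positive maximum nor a negative minimum there. If $w$ had a zero
in $(R,\infty)$, it would therefore vanish from that point on. The solutions
$(u,v)$ and $(v,u)$ of the locally Lipschitz system \eqref{sys} would then
coincide everywhere. After exchanging $u$ and $v$ if necessary, we may thus
assume that $u>v$ on a maximal interval $(a,\infty)$ with $a\geq0$.

The functions
\[
  W=r^{n-1}(u'v-uv'),\qquad
  E=r^{2n-2}\Big(\frac{u'^2-v'^2}{2}+\int_v^ug(r,t)\,dt\Big)
\]
tend to zero at infinity, by \eqref{decay} and
$|g(r,t)|=|f(r,t,0)|\leq C(t+t^p)$. From \eqref{sys} we obtain
\begin{align*}
  W'&=r^{n-1}\big(uf(r,v,u)-vf(r,u,v)\big),\\
  E'&=-r^{n-1}h(r,u,v)\,W
      +r^{2n-3}\int_v^u\big(rg_r(r,t)+(2n-2)g(r,t)\big)\,dt.
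\end{align*}
By $(A3')$ we have $W'<0$ on $(a,\infty)$, hence $W>0$ on $[a,\infty)$. As
$W(0)=0$, this gives $a>0$, so that $u(a)=v(a)$ and $v'(a)<u'(a)\leq0$.
Therefore $E(a)<0$. But $E'\leq0$ on $(a,\infty)$ by $(A4)$, which contradicts
$E\to0$. \qed

\section{Proof of Corollary \ref{cor}}\label{seccor}

The function \eqref{nls} satisfies $(A1)$. It also satisfies $(A2)$, because
the two quotients there are
\[
  -1+\frac{z_1^{2q-1}\mp z_2^{2q-1}}{z_1\mp z_2}\mp b(z_1z_2)^{q-1}
\]
and tend to $-1$ as $z_1,z_2\to0$. Writing $z_1/z_2=e^t$ we have
\[
  z_2f(r,z_1,z_2)-z_1f(r,z_2,z_1)
  =2(z_1z_2)^q\big(\sinh((q-1)t)-b\sinh t\big).
\]
Since $\sinh$ is strictly convex on $\R_{\geq0}$ and vanishes at $0$, the
conditions on $q,b$ imply $(A3)$ in case (i) and $(A3')$ in case (ii). By the
uniqueness of $u_0$ it suffices to prove $u=v$. In case (i) this is
Theorem~\ref{thm1}.

\medskip

In case (ii) we have $W=u'v-uv'$. Put
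\[
  e_1=u'^2-u^2+\tfrac1q(u^{2q}+bu^qv^q),\qquad
  e_2=v'^2-v^2+\tfrac1q(v^{2q}+bu^qv^q).
\]
Then $e_1'=-e_2'=-b(uv)^{q-1}W$, and $e_1,e_2\to0$ by \eqref{decay}. Hence
$e_2=-e_1$, and the equations give
\begin{equation}\label{key}
  (u^2+v^2)\,e_1=v^2e_1-u^2e_2=(uv)'\,W-\tfrac1q\,uv\,W'.
\end{equation}
Suppose that $W>0$ on a maximal interval $(\alpha,\beta)$, where
$0\leq\alpha<\beta\leq\infty$. Since $W(\alpha)=0\leq W'(\alpha)$, \eqref{key}
shows that $e_1(\alpha)\leq0$. In the same way $e_1(\beta)\geq0$ if
$\beta<\infty$, while $e_1(\infty)=0$. This is impossible, as $e_1$ decreases
strictly on $(\alpha,\beta)$. So $W\leq0$, and $W\equiv0$ by symmetry. Now
$W'\equiv0$ and $(A3')$ yield $u=v$. \qed

\section{Appendix}

We first justify Remark~\ref{remA4}. Assume $(A1)$, and assume $(A4)$ except
for the identity $g(r,z)=f(r,z,0)$. The symmetry of $h$ gives
\[
  z_1f(r,z_1,z_2)-z_2f(r,z_2,z_1)=z_1g(r,z_1)-z_2g(r,z_2).
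\]
Hence $z_2g(r,z_2)\to z_1\big(g(r,z_1)-f(r,z_1,0)\big)$ as $z_2\to0$. If
$\int_0^zg(r,t)\,dt$ exists, this limit must be zero, which is the identity in
question.

To see that the identity cannot be omitted, let $n=1$, $\sigma=1/\cosh r$ and
\[
  f=A(\sigma)z_1^2+B(\sigma)z_1,\qquad
  A(\sigma)=\frac{32\sigma}{4-\sigma^2},\qquad
  B(\sigma)=2\sigma^2-1-\sigma A(\sigma).
\]
Then $(A1),(A2),(A3')$ hold, since $A>0$ and $(A,B)\to(0,-1)$ as $r\to\infty$.
Using $\sigma''=\sigma-2\sigma^3$ and $(\sigma^3)''=9\sigma^3-12\sigma^5$ one
checks that
\[
  u=\tfrac5{16}(4\sigma-\sigma^3),\qquad v=\sigma
\]
is a positive decreasing solution of \eqref{sys}, and $u\neq v$. Moreover
$-1\leq\sigma'\leq0$, $A_\sigma\geq8$ and $B_\sigma$ is bounded, so that
$z_1f_r=\sigma'(A_\sigma z_1^3+B_\sigma z_1^2)\leq L$ for a constant $L>0$.
Thus $g=f-Lr/z_1$ and $h=Lr/(z_1z_2)$ meet all the other requirements of
$(A4)$.

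\medskip

We now prove the claim of Remark~\ref{remdim} by showing that $W\equiv0$ for
every positive solution of \eqref{sys} with $f$ as in \eqref{nls} and
$n\geq2$. The functions $H$ and $Z$ below are modelled on the Pohozaev
functional and the auxiliary quotient introduced in \cite{CLWY} for $q=2$; for
the scalar Pohozaev function see \cite{SW}. Set
\[
  \kappa=\frac{n-1}{q+1},\qquad \delta=\kappa(q-1),\qquad
  U=r^\kappa u,\qquad V=r^\kappa v,
\]
and let a dot denote $r^\delta\frac{d}{dr}$. The conditions on $q$ give
$0<\delta<1$. We have $W=\dot UV-U\dot V$ and
\[
  \ddot U=QU-U^{2q-1}-bU^{q-1}V^q,\qquad
  Q=r^{2\delta}+\kappa(\kappa q-1)r^{2\delta-2},
\]
and likewise for $V$. Let $e_1=\dot U^2-QU^2+\frac1q(U^{2q}+bU^qV^q)$, define
$e_2$ by exchanging $U$ and $V$, and put $H=e_1+e_2$. These functions tend to
zero at infinity by \eqref{decay}, and
\[
  \dot e_1=-\dot QU^2-b(UV)^{q-1}W,\qquad \dot H=-\dot Q\,(U^2+V^2).
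\]
If $n=2$, then $\kappa q<1$ and $\dot Q>0$. If $n\geq3$, then $\kappa q>1$, so
$\dot Q$ changes sign once, from negative to positive, and
$H=O(r^{2\kappa q-2})\to0$ as $r\to0$. In both cases $H>0$.

The function $Z=e_1-\frac{U^2}{U^2+V^2}H$ satisfies
\begin{gather*}
  \dot Z=-\Big(b(UV)^{q-1}+\frac{2UVH}{(U^2+V^2)^2}\Big)W,\\
  (U^2+V^2)Z=V^2e_1-U^2e_2=(\dot UV+U\dot V)\,W-\tfrac1q\,UV\,\dot W.
\end{gather*}
It tends to zero at infinity. It also tends to zero as $r\to0$: there
$W'=O(r^{n-1})$ and $W=O(r^n)$, so the last identity gives
$Z=O(r^{n-1+\delta})$. On a maximal interval where $W>0$, the function $Z$
would therefore decrease strictly from a limit $\leq0$ to a limit $\geq0$. As
in Section~\ref{seccor} we conclude that $W\equiv0$. Thus $u/v$ is constant for
every $b>0$, and $(A3')$ forces $u=v$ when $q,b$ are as in
Corollary~\ref{cor}(ii).

\end{document}
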